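\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{summary}[theorem]{Summary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Br}{\mathsf{Br}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Quot}{\mathsf{Quot}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
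\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\title{Classification of nodal orders over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all nodal orders, up to isomorphism and up to Morita equivalence, in terms of commutative rings and Brauer classes. Neither a base field nor completeness is assumed. Over a perfect field, complete nodal orders correspond to weighted ribbon graphs with a Galois action and a Brauer class. Over every imperfect field, the corresponding finite-dimensional invariants are shown to be insufficient.
\end{abstract}

\maketitle

\section{Introduction}

A nodal order is a non-commutative analogue of the ordinary double point $k\lb x,y\rb/(xy)$. It shares its radical with a hereditary order and differs from that order only by a small change of the semi-simple quotient. Drozd \cite{Drozd} showed that, over an algebraically closed field, these are exactly the orders which are not representation-wild. Burban and Drozd \cite{BDderived} proved that their derived categories are tame as well.

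Complete nodal orders have been classified over algebraically closed fields by Voloshyn \cite{Voloshyn}, see also \cite[Section 3]{BDcurves}, and over $\RR$ by Burban and Drozd \cite[Theorems 6.3 and 6.8]{BD}. The real classification rests on explicit lists of the maximal local orders, their automorphisms and the elementary nodal embeddings. Structural results over general fields can be found in \cite{BDaspects, BD}.

Here we classify \emph{all} nodal orders. They need not be complete or contain a field, and their residue fields are arbitrary. Let $A$ be a nodal order with radical $J$ and hereditary cover $H$. We attach to it the commutative rings
$$
Z=Z(H),\qquad E=Z(H/J),\qquad S=Z(A/J),\qquad C=E\cap S .
$$
The rational hull of $A$ defines a Brauer class $\alpha$ over $\Quot(Z)$. The bimodule $J/J^2$ defines an automorphism $\sigma$ of $E$. The pair $A/J\subseteq H/J$ defines a Brauer class $\beta$ over $C$, and a function $\wt$ records the sizes of the matrix factors of $A/J$. Our results are as follows.
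\begin{enumerate}
\item[(I)] These invariants determine $A$ up to isomorphism, and three conditions describe the values they can take (Theorem \ref{T:Main}). Forgetting $\wt$ gives a complete Morita invariant (Theorem \ref{T:Morita}).
\item[(II)] For complete orders over a field $k$, every \emph{residual datum} $(E,\sigma,C,S,\beta,\wt)$ occurs. It determines the order if and only if $E$ is separable over $k$ (Theorem \ref{T:Field}). This gives a combinatorial classification over every perfect field (Summary \ref{S:Graphs}), whose special cases $k=\bar k$ and $k=\RR$ are the results quoted above. Moreover, $k$ is perfect if and only if all complete nodal $k$-orders $A$ are determined by $A/J^3$ (Corollary \ref{C:Perfect}).
\item[(III)] Nodal orders over $\ZZ_p$ are classified by a residual datum over $\FF_p$ together with a $p$-adic field for each cycle of $\sigma$ (Corollary \ref{C:padic}).
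\end{enumerate}
In (I), the pair $(Z,\alpha)$ is a parameter. Such a pair amounts to a Morita class of maximal orders, and maximal orders are nodal, so any classification has to contain these pairs. We describe $\alpha$ explicitly when $Z$ is complete with perfect residue fields. For imperfect residue fields we do not give normal forms for $(Z,\alpha)$, but we show that neither entry can be omitted.

\smallskip\noindent
The paper is organized as follows. Section \ref{S:Basic} extends to our setting the description of a nodal order as a pull-back, which we take from \cite{BD}.

\smallskip\noindent
Section \ref{S:Hered} deals with hereditary orders. Its main result, Theorem \ref{T:Lift}, says which pairs of isomorphisms $Z\to Z'$ and $E\to E'$ come from an isomorphism $H\to H'$. It allows us to avoid computing the automorphisms of maximal orders.

\smallskip\noindent
Section \ref{S:Pairs} shows that a semi-simple nodal pair is determined, up to inner automorphisms, by its centers, one Brauer class and its weights.

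\smallskip\noindent
Results (I), (II) and (III) are proved in Sections \ref{S:Main}, \ref{S:Field} and \ref{S:Mixed}, respectively.

\smallskip\noindent
\emph{List of notation}.
\begin{itemize}
\item We fix a commutative ring $\Bbbk$. All rings are $\Bbbk$-algebras, and homomorphisms and Morita equivalences are $\Bbbk$-linear. The choice $\Bbbk=\ZZ$ gives the classification of nodal orders as rings.
\item For a ring $B$, we write $Z(B)$, $\rad(B)$, $B^\ast$ and $B^\circ$ for its center, Jacobson radical, unit group and opposite ring. We put $\Ad_u(x)=uxu^{-1}$.
\item If $C$ is a finite product of fields, then $C_c$ is the factor corresponding to $c\in\Spec C$, and $\Br(C)=\prod_c\Br(C_c)$. For a $C$-algebra $B$ we put $B_c=B\otimes_CC_c$.
\item The image of $\beta\in\Br(C)$ under an extension $C\subseteq E$ is $\beta_E$, and $\beta_e$ is its component at $e\in\Spec E$. The Schur index is denoted by $\ind$.
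\end{itemize}
The Skolem--Noether and double centralizer theorems are used freely; see \cite[Section 7]{Reiner}.

\section{Basic features of nodal orders}\label{S:Basic}

\begin{definition}
Let $A$ be a ring whose center $R$ is reduced, noetherian and semi-local, with all maximal ideals of height one. We call $A$ an \emph{order} if it is a finitely generated torsion free $R$-module and its \emph{rational hull} $Q(A)=\Quot(R)\otimes_RA$ is semi-simple. It is \emph{complete} if $R$ is complete. An \emph{overorder} of $A$ is a ring between $A$ and $Q(A)$ which is finite over $R$.

A pair of semi-local rings $A\subseteq H$ is \emph{nodal} if $\rad(A)=\rad(H)$ and, for each simple left $A$-module $U$, the $A$-module $H\otimes_AU$ has length at most two. An order $A$ is \emph{nodal} if it forms a nodal pair with a hereditary overorder $H$.
\end{definition}

This is the definition of \cite{BD}, except that we have no need for $R$ to be excellent.

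Let $H$ be a hereditary order. Its center $Z$ is a finite product of semi-local Dedekind domains, and its radical $J$ is an invertible ideal; see \cite{Harada} and \cite[Sections 39 and 40]{Reiner}. In particular,
\begin{equation}\label{E:Cover}
H=\{x\in Q(H)\mid xJ\subseteq J\}.
\end{equation}
So a nodal order determines $H$, which is called its \emph{hereditary cover}. Throughout the paper we write
$$
K=\Quot(Z),\qquad \Gamma=H/J,\qquad E=Z(\Gamma),\qquad \bar Z=Z/\rad(Z)\subseteq E .
$$
For a semi-simple subalgebra $\Lambda\subseteq\Gamma$, let $H\vee\Lambda$ be its preimage in $H$. For complete orders over a field, the next statement is \cite[Theorem 2.12 and Corollary 2.13]{BD}.

\begin{proposition}\label{P:Pullback} The following statements hold.
\begin{enumerate}
\item[(a)] The ring $H\vee\Lambda$ is a nodal order with hereditary cover $H$ if and only if the pair $\Lambda\subseteq\Gamma$ is nodal and $\bar Z$ is finite over $\bar Z\cap\Lambda$. Every nodal order has this form.
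\item[(b)] The isomorphisms $H\vee\Lambda\to H'\vee\Lambda'$ of such orders are the restrictions of those isomorphisms $H\to H'$ whose reduction maps $\Lambda$ onto $\Lambda'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $A=H\vee\Lambda$. Since $1+J$ is a subgroup of $A^\ast$ and $A/J$ is semi-simple, we have $\rad(A)=J$. For a simple $A$-module $U$ we have $H\otimes_AU=\Gamma\otimes_\Lambda U$. Hence $A\subseteq H$ is nodal if and only if $\Lambda\subseteq\Gamma$ is.

The ideal $\rad(Z)$ is generated by a non-zero-divisor $\pi$, and $\pi H\subseteq A$. So the center $R$ of $A$ equals $A\cap Z$, which is the preimage of $\bar Z\cap\Lambda$ in $Z$. If $A$ is an order with overorder $H$, then $Z$ is finite over $R$, and hence $\bar Z$ is finite over $\bar Z\cap\Lambda$.

Conversely, assume the latter. Then $Z$ is finite over $R$, because $\rad(Z)\subseteq R$. By the Eakin--Nagata theorem \cite[Theorem 3.7]{Matsumura}, $R$ is noetherian. By integrality, it is semi-local and its maximal ideals have height one. From $\pi Z\subseteq R$ we get $\Quot(R)=K$. Thus $A$ is an order and $H$ is an overorder. Finally, any nodal order $A$ equals $H\vee(A/J)$.

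(b) An isomorphism of nodal orders extends to the rational hulls and preserves radicals. By \eqref{E:Cover}, it preserves the hereditary covers. The converse is clear.
\end{proof}

\section{Hereditary orders and their isomorphisms}\label{S:Hered}

Let $Z$ be a finite product of semi-local Dedekind domains (which are never fields in this paper) and let $\alpha\in\Br(K)$. For a maximal ideal $\pp$ of $Z$, the subscript $\pp$ denotes completion. Let $F$ be the central division $K_\pp$-algebra of class $\alpha_\pp$. It has a unique maximal order $O$, whose radical is of the form $I=wO=Ow$, and every element of $F^\ast$ is $uw^j$ with $u\in O^\ast$ and $j\in\ZZ$; see \cite[Sections 12 and 13]{Reiner}. Put
$$
D=O/I,\qquad L=Z(D),\qquad \delta=[D]\in\Br(L).
$$
Let $\kappa$ be the automorphism of $L$ induced by $\Ad_w$. It does not depend on $w$. We call $(L,\kappa,\delta)$ the \emph{residue triple} of $\alpha$ at $\pp$. The finite extension $Z/\pp\subseteq L$ may be inseparable.

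The following fact is contained in \cite[Proposition 1.7]{JW}. We include its short proof.

\begin{lemma}\label{L:Kappa}
The group of all automorphisms of $L$ over $Z/\pp$ is generated by $\kappa$.
\end{lemma}

\begin{proof}
Let $\tau$ be such an automorphism. Let $a$ generate the separable closure of $Z/\pp$ in $L$, and let $f\in Z_\pp[X]$ be a monic lift of its minimal polynomial. Then $f$ is irreducible over $K_\pp$. If $b\in O$ lifts $a$ or $\tau(a)$, we can apply Hensel's lemma in the commutative complete local ring $Z_\pp[b]$. This gives roots $y,y'\in O$ of $f$ lifting $a$ and $\tau(a)$. By the Skolem--Noether theorem, $y'=\Ad_{uw^j}(y)$ for some $u\in O^\ast$ and $j\in\ZZ$. Reduction modulo $I$ gives $\tau(a)=\kappa^j(a)$. As $L$ is purely inseparable over $(Z/\pp)(a)$, we get $\tau=\kappa^j$.
\end{proof}

For $r\in\NN$, the \emph{$r$-cycle} on $(L,\kappa,\delta)$ is the algebra $L^r$ with the Brauer class $(\delta,\dots,\delta)$ and the automorphism
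\begin{equation}\label{E:Shift}
(z_1,\dots,z_r)\longmapsto\bigl(\kappa(z_r),z_1,\dots,z_{r-1}\bigr).
\end{equation}
For $\vec m=(m_1,\dots,m_r)\in\NN^r$, the \emph{standard order} $H(O,\vec m)$ consists of the block matrices with diagonal blocks of sizes $m_1,\dots,m_r$, whose entries lie in $I$ above the block diagonal and in $O$ elsewhere. We recall Harada's structure theorem \cite{Harada, Harada2}; see also \cite[Sections 5, 39 and 40]{Reiner}.

\begin{theorem}\label{T:Harada}
Let $Q$ be a semi-simple algebra with center $K$ and Brauer class $\alpha$. Identify each $Q_\pp$ with a matrix algebra over the corresponding division algebra. Then $H\mapsto(H_\pp)_\pp$ is a bijection between the hereditary $Z$-orders in $Q$ and the families of orders $H_\pp\subset Q_\pp$ each of which is conjugate to a standard order.
\end{theorem}

Let $H$ be such an order. As $V=J/J^2$ is an invertible $\Gamma$-bimodule, there is a unique automorphism $\sigma$ of $E$ with
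$$
vz=\sigma(z)v\qquad\text{for all }v\in V,\ z\in E .
$$
For $e\in\Spec E$, let $m(e)$ be the size of $\Gamma_e$ as a matrix algebra over a division algebra.

\begin{lemma}\label{L:Local}
If $H_\pp$ is conjugate to $H(O,\vec m)$, then the conjugation identifies $E/\pp E$, equipped with $\sigma$ and $[\Gamma]$, with the $r$-cycle on the residue triple of $\alpha$ at $\pp$. The function $m$ takes the values $m_1,\dots,m_r$ on its factors. The degree of $Q_\pp$ over $K_\pp$ is
\begin{equation}\label{E:Degree}
n(\pp)=\ind(\alpha_\pp)\sum_{e\mid\pp}m(e).
\end{equation}
\end{lemma}

\begin{proof}
The radical of $H(O,\vec m)$ consists of the matrices whose diagonal blocks have entries in $I$. So the semi-simple quotient is $\prod_iM_{m_i}(D)$. The bimodule $V$ is the sum of the blocks $(i+1,i)$ for $i<r$, with entries in $O/I$, and the block $(1,r)$, with entries in $I/I^2=Dw$. Hence $\sigma$ is given by \eqref{E:Shift}. The remaining assertions are immediate.
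\end{proof}

We shall twice use weak approximation in the following form. Since $Q$ is dense in $\prod_\pp Q_\pp$ and $1+J_\pp$ is an open subgroup of $Q_\pp^\ast$,
\begin{equation}\label{E:Approx}
\text{for any units }x_\pp\in Q_\pp^\ast\text{ there is }x\in Q^\ast\text{ with }x\in(1+J_\pp)x_\pp\text{ for all }\pp .
\end{equation}

\begin{theorem}\label{T:Lift}
Let $H$ and $H'$ be hereditary orders. Let $\phi\colon Z\to Z'$ and $\psi\colon E\to E'$ be isomorphisms compatible with the maps $Z\to E$ and $Z'\to E'$. Then $\phi$ and $\psi$ are induced by one isomorphism $H\to H'$ if and only if $\phi$ carries $\alpha$ to $\alpha'$, while $\psi$ carries $\sigma$ to $\sigma'$ and $m$ to $m'$.
\end{theorem}

\begin{proof}
The conditions are clearly necessary. Assume that they hold. By \eqref{E:Degree}, the corresponding simple factors of the rational hulls have equal degrees. Their Brauer classes also correspond, so $\phi$ extends to an isomorphism of the rational hulls. We may thus assume that $H$ and $H'$ lie in the same algebra $Q$ and that $\phi=\mathsf{id}$.

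By \eqref{E:Approx}, applied to $H'$, it is enough to find for each $\pp$ a unit $x_\pp$ which conjugates $H_\pp$ onto $H'_\pp$ and induces $\psi$ on $E/\pp E$. After conjugating each order separately, we may assume that $H_\pp=H(O,\vec m)$ and $H'_\pp=H(O,\vec m')$. By Lemma \ref{L:Local}, both vectors have the same length $r$, and $\psi$ becomes a $Z/\pp$-linear automorphism of $L^r$ commuting with the shift $\sigma$ from \eqref{E:Shift}.

\smallskip\noindent
\underline{Claim}. We have $\psi=\sigma^j$ for some $j\ge0$.

\smallskip\noindent
The shift permutes the primitive idempotents transitively. So for some $i$, the automorphism $\sigma^{-i}\psi$ fixes one of them. It commutes with $\sigma$, hence fixes all of them and acts on all factors by the same automorphism $\tau$ of $L$. By Lemma \ref{L:Kappa}, $\tau=\kappa^l$ for some $l\ge0$. Therefore $\sigma^{-i}\psi=\sigma^{rl}$, and the claim follows.

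\smallskip
Now consider the matrix
$$
\varrho=\begin{pmatrix}0&w\,1_{m_r}\\ 1_{m_1+\dots+m_{r-1}}&0\end{pmatrix}.
$$
Conjugation by $\varrho$ maps $H(O,(m_1,\dots,m_r))$ onto $H(O,(m_r,m_1,\dots,m_{r-1}))$ and induces $\sigma$ on $L^r$. So a product $x_\pp$ of $j$ matrices of this kind conjugates $H(O,\vec m)$ onto a standard order $H(O,\vec m'')$ and induces $\psi$. Since $\psi$ carries $m$ to $m'$, we have $\vec m''=\vec m'$.
\end{proof}

\begin{remark}
The matrices $\varrho$ also occur in the description of $\Aut(H)$ for complete $H$ in \cite[Corollary 3.8]{BD}. Morita classes of hereditary curves were described by Brauer classes and local types by Spie\ss{} \cite{Spiess}; see also \cite{BDMorita}. For gluing we need in addition the control over $\psi$ given by Theorem \ref{T:Lift}.
\end{remark}

\section{Classification of semi-simple nodal pairs}\label{S:Pairs}

Let $\Lambda\subseteq\Gamma$ be semi-simple rings and put $E=Z(\Gamma)$, $S=Z(\Lambda)$ and $C=E\cap S$. We assume that $C$ is a finite product of fields and that $\Gamma$ is finite over $C$. This holds for the pair $A/J\subseteq H/J$ of a nodal order with center $R$, because $H/J$ is finite over $R/\rad(R)$. The pair is the product of the pairs $\Lambda_c\subseteq\Gamma_c$ for $c\in\Spec C$.

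For basic $\Lambda$, nodal pairs are decomposed into five elementary types in \cite[Theorem 5.8]{BD}; see also the related list in \cite{Iyama}. We need a version which is organized by the centers and allows any $\Lambda$.

\begin{proposition}\label{P:Shapes}
Let $C$ be a field. The pair $\Lambda\subseteq\Gamma$ is nodal if and only if one of the following holds.
\begin{enumerate}
\item[(1)] $\Lambda=\Gamma$.
\item[(2)] $S=C$, $\dim_CE=2$ and $\Gamma=\Lambda\otimes_CE$.
\item[(3)] $E=C$, $\dim_CS=2$ and $\Lambda$ is the centralizer of $S$ in $\Gamma$.
\end{enumerate}
Here the quadratic algebra is either $C\times C$ or a field, possibly inseparable over $C$.
\end{proposition}

\begin{proof}
\underline{Case A}. Let $\Lambda$ be simple, with simple module $U$. As $\Lambda$ is a sum of copies of $U$, the length of $\Gamma\otimes_\Lambda U$ equals $\dim_C\Gamma/\dim_C\Lambda$. So the pair is nodal if and only if $\Lambda=\Gamma$ or $\dim_C\Gamma=2\dim_C\Lambda$. This is true in cases (1), (2) and (3).

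Conversely, let $\dim_C\Gamma=2\dim_C\Lambda$. Write $\Lambda=M_n(\Delta)$ with $\Delta$ a division algebra. Every ring between $\Lambda$ and $\Gamma$ is $M_n(T)$ for a ring $T\supseteq\Delta$, so its dimension is a multiple of $\dim_C\Lambda$. Hence $\Lambda$ is a maximal subring of $\Gamma$.

If $E\not\subseteq\Lambda$, then $\Gamma=\Lambda E$. Therefore $S\subseteq E$, and $\Lambda$ is central simple over $C$. The surjection $\Lambda\otimes_CE\to\Gamma$ is then injective, which gives (2).

If $E\subseteq\Lambda$, then $\Gamma$ is central simple over $C$. The centralizer $T$ of $\Lambda$ has dimension two, so it is commutative. The centralizer of $T$ is $\Lambda$. Hence $T\subseteq\Lambda$ and $T=S$, which gives (3).

\smallskip\noindent
\underline{Case B}. Let $\Lambda$ be not simple. If (3) holds, then $S=C\times C$. Each simple $\Lambda$-module induces to the simple $\Gamma$-module, and the latter has length two over $\Lambda$. So the pair is nodal.

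Conversely, let the pair be nodal. Join a simple $\Lambda$-module $U$ to a simple $\Gamma$-module $W$ if $U$ occurs in $W$. By adjunction, this happens if and only if $W$ occurs in $\Gamma\otimes_\Lambda U$. The resulting graph is connected, since each component defines an idempotent of $C$. So some $W$ is joined to two different modules $U_1$ and $U_2$. The bound on lengths forces $W=U_1\oplus U_2$ and $\Gamma\otimes_\Lambda U_i\cong W$ for $i=1,2$. Thus the graph has no other vertices, and $\Gamma$ is simple.

Let $\epsilon_1,\epsilon_2$ be the primitive idempotents of $S$, with $\Lambda\epsilon_i\cong U_i^{n_i}$. Then $\Gamma\epsilon_i\cong W^{n_i}$, so $\epsilon_i\Gamma\epsilon_i\cong(\epsilon_iW)^{n_i}=U_i^{n_i}$. Comparing dimensions gives $\epsilon_i\Gamma\epsilon_i=\Lambda\epsilon_i$. This is (3) with $S=C\times C$.
\end{proof}

\begin{definition}
Let $E$ be a finite product of fields. A \emph{gluing} of $E$ is a tuple $(C,S,\beta,\wt)$ of the following form.
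\begin{enumerate}
\item[(a)] $C\subseteq E$ and $C\subseteq S$ are extensions of finite products of fields such that, for every $c\in\Spec C$,
$$
\bigl(\dim_{C_c}E_c,\ \dim_{C_c}S_c\bigr)\in\{(1,1),\,(2,1),\,(1,2)\}.
$$
\item[(b)] $\beta\in\Br(C)$ is any class, and $\wt\colon\Spec S\to\NN$ is any function.
\end{enumerate}
For $e\in\Spec E$ lying over $c\in\Spec C$ we put
\begin{equation}\label{E:Size}
m(e)=\frac{1}{\ind(\beta_e)}\sum_{s\mid c}\,[S_s:C_c]\,\ind(\beta_s)\,\wt(s).
\end{equation}
\end{definition}

A nodal pair $\Lambda\subseteq\Gamma$ defines a gluing of $Z(\Gamma)$. The rings $C$ and $S$ are as above, and $\wt(s)$ is the size of $\Lambda_s$ as a matrix algebra over a division algebra. We put $\beta_c=[\Lambda_c]$ in cases (1) and (2), and $\beta_c=[\Gamma_c]$ in case (3). Then $[\Lambda]=\beta_S$ and $[\Gamma]=\beta_E$. In all three cases, the sum in \eqref{E:Size} is the degree of $\Gamma_e$. So $m(e)$ is the matrix size of $\Gamma_e$, in agreement with Section \ref{S:Hered}.

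\begin{theorem}\label{T:Pairs} The following statements hold.
\begin{enumerate}
\item[(a)] Every gluing comes from a nodal pair. In particular, $m(e)$ is always an integer.
\item[(b)] Let $\Lambda\subseteq\Gamma$ and $\Lambda'\subseteq\Gamma$ be nodal pairs with the same $C$ and $\beta$. Let $\chi\colon S\to S'$ be a $C$-isomorphism preserving weights. Then there is $u\in\Gamma^\ast$ such that $\Ad_u(\Lambda)=\Lambda'$ and $\Ad_u|_S=\chi$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $C$ is a field.

(a) Let $B$ be the division algebra of class $\beta$. If $S=C$, take $\Lambda=M_{\wt}(B)$ and $\Gamma=\Lambda\otimes_CE$. Otherwise, consider the semi-simple algebra $T=S\otimes_CB^\circ$. Its simple modules $N_s$ are indexed by $\Spec S$. Put $N=\bigoplus_sN_s^{\wt(s)}$, and take
$$
\Lambda=\End_T(N)\subseteq\Gamma=\End_{B^\circ}(N).
$$
Then $\Gamma$ has class $\beta$, and $\Lambda$ is the centralizer of $S$ and has the prescribed weights.

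(b) In case (1) there is nothing to prove. In case (2), $\Lambda$ and $\Lambda'$ are isomorphic over $C$, since they have the same class and size. An isomorphism between them extends to an $E$-linear automorphism of $\Gamma$, which is inner.

In case (3), it suffices to show that $\chi$ is the restriction of an inner automorphism. If $S$ is a field, this is the Skolem--Noether theorem. If $S=C\times C$, it holds because corresponding idempotents have the same rank.
\end{proof}

\section{Classification of nodal orders}\label{S:Main}

\begin{definition}\label{D:Datum}
A \emph{residual datum} $\rr=(E,\sigma,C,S,\beta,\wt)$ consists of a finite product of fields $E$, a gluing $(C,S,\beta,\wt)$ of $E$, and an automorphism $\sigma$ of $E$ which preserves $\beta_E$.

A \emph{nodal datum} $(Z,\alpha,\rr)$ consists of a finite product $Z$ of semi-local Dedekind domains, a class $\alpha\in\Br(\Quot(Z))$, and a residual datum $\rr$ together with an embedding $\bar Z\subseteq E$. They must satisfy the following conditions.
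\begin{enumerate}
\item[(N1)] The automorphism $\sigma$ is $Z$-linear. For each maximal ideal $\pp$, the algebra $E/\pp E$, equipped with $\sigma$ and $\beta_E$, is isomorphic over $Z/\pp$ to a cycle on the residue triple of $\alpha$ at $\pp$.
\item[(N2)] On each Dedekind factor of $Z$, the number $n(\pp)$ given by \eqref{E:Degree} and \eqref{E:Size} is independent of $\pp$ and is divisible by the index of $\alpha$ on that factor.
\item[(N3)] $\bar Z$ is finite over $\bar Z\cap C$.
\end{enumerate}
An \emph{isomorphism} of nodal data is a triple of isomorphisms $\phi\colon Z\to Z'$, $\psi\colon E\to E'$ and $\chi\colon S\to S'$ which respects the maps $Z\to E\supseteq C\subseteq S$ as well as $\alpha$, $\sigma$, $\beta$ and $\wt$. An isomorphism of residual data is a pair $(\psi,\chi)$ with the analogous properties.
\end{definition}

Condition (N2) is automatic if $Z$ is complete. Condition (N3) is automatic if $E$ is finite over $\Bbbk$.

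Let $A=H\vee\Lambda$ be a nodal order. Take $Z$, $\alpha$, $E$ and $\sigma$ from $H$, and take the gluing of the pair $\Lambda\subseteq\Gamma$. Conditions (N1) and (N2) hold by Lemma \ref{L:Local}. Condition (N3) holds by Proposition \ref{P:Pullback}, because $\bar Z\cap\Lambda=\bar Z\cap C$. We obtain a nodal datum $\mathfrak D(A)$. By Proposition \ref{P:Pullback}(b), an isomorphism of orders induces an isomorphism of their data.

\smallskip\noindent
\textbf{Normal form of a nodal order}. Let $(Z,\alpha,\rr)$ be a nodal datum.
\begin{enumerate}
\item[(i)] By (N2), there is a semi-simple algebra $Q$ with center $K$ and class $\alpha$ such that $Q_\pp$ has degree $n(\pp)$ for all $\pp$.
\item[(ii)] For each $\pp$, choose an isomorphism $E/\pp E\cong L^r$ as in (N1). Let $\vec m$ be the vector of values of \eqref{E:Size} on the $r$ factors. Then $Q_\pp\cong M_{m_1+\dots+m_r}(F)$. By Theorem \ref{T:Harada}, there is a hereditary order $H\subset Q$ whose completions are the orders $H(O,\vec m)$.
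\item[(iii)] By Lemma \ref{L:Local}, the center of $H/J$ is identified with $E$, compatibly with $Z$ and $\sigma$. Moreover, $H/J$ has class $\beta_E$ and matrix sizes $m(e)$. So it is isomorphic over $E$ to the larger algebra of the pair given by Theorem \ref{T:Pairs}(a). Let $\Lambda\subseteq H/J$ be the image of the smaller one.
\end{enumerate}
We put $A(Z,\alpha,\rr)=H\vee\Lambda$. By (N3) and Proposition \ref{P:Pullback}, this is a nodal order. By construction, its datum is $(Z,\alpha,\rr)$.

\begin{theorem}\label{T:Main}
For any commutative ring $\Bbbk$, the map $A\mapsto\mathfrak D(A)$ is a bijection from the isomorphism classes of nodal orders onto the isomorphism classes of nodal data. Moreover, every isomorphism $\mathfrak D(A)\to\mathfrak D(A')$ is induced by an isomorphism $A\to A'$.
\end{theorem}

\begin{proof}
The normal form shows that the map is surjective. Let $A=H\vee\Lambda$ and $A'=H'\vee\Lambda'$, and let $(\phi,\psi,\chi)$ be an isomorphism of their data. By \eqref{E:Size}, $\psi$ carries $m$ to $m'$. So Theorem \ref{T:Lift} gives an isomorphism $f\colon H\to H'$ which induces $\phi$ and $\psi$.

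Let $\bar f\colon\Gamma\to\Gamma'$ be its reduction. The nodal pairs $\bar f(\Lambda)\subseteq\Gamma'$ and $\Lambda'\subseteq\Gamma'$ have the same $C'$ and $\beta'$. The map $\chi\bar f^{-1}$ is a $C'$-isomorphism of the centers of $\bar f(\Lambda)$ and $\Lambda'$, and it preserves weights. By Theorem \ref{T:Pairs}(b), there is a unit $\bar u\in\Gamma'$ such that $\Ad_{\bar u}\bar f$ maps $\Lambda$ onto $\Lambda'$ and restricts to $\chi$ on $S$.

Any lift $u\in H'$ of $\bar u$ is a unit, and $\Ad_u$ acts trivially on $Z'$ and $E'$. Hence $\Ad_u\circ f$ maps $A$ onto $A'$ and induces $(\phi,\psi,\chi)$.
\end{proof}

\begin{theorem}\label{T:Morita}
Two nodal orders are Morita equivalent if and only if their data become isomorphic after the weights are forgotten.
\end{theorem}

\begin{proof}
Passing from $A$ to $M_n(A)$ multiplies the weights by $n$ and changes nothing else. Next, let $\epsilon\in A$ be a full idempotent, that is, one whose image $\bar\epsilon$ is non-zero in each simple factor of $\Lambda$. Then $\epsilon$ is full in $H$ too. So $\epsilon H\epsilon$ is a hereditary order with the same $Z$, $\alpha$ and $E$. It also has the same $\sigma$, because $(\epsilon J\epsilon)^2=\epsilon J^2\epsilon$. The pair $\bar\epsilon\Lambda\bar\epsilon\subseteq\bar\epsilon\Gamma\bar\epsilon$ has the form described in Proposition \ref{P:Shapes}, with the same $C$, $S$ and $\beta$. Thus $\epsilon A\epsilon$ is nodal, and its datum arises from $\mathfrak D(A)$ by replacing the weights with the ranks of $\bar\epsilon$. Every ring Morita equivalent to $A$ has the form $\epsilon M_n(A)\epsilon$ with $\epsilon$ full. This proves necessity.

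Conversely, let the data of $A$ and $A'$ differ only in their weights $\wt$ and $\wt'$. The numbers $n(\pp)$ are additive in the weights. So the same datum with the weights $\wt+\wt'$ satisfies (N2). Let $A''=H''\vee\Lambda''$ be the corresponding order, with rational hull $Q''$.

Choose an idempotent $\bar\epsilon\in\Lambda''$ whose ranks are given by $\wt$, and lift its components to idempotents $\epsilon_\pp\in H''_\pp$. The rank of $\epsilon_\pp$ in $Q''_\pp$ is the sum of the ranks of its image in the factors of $\Gamma''$. This sum is $\sum_{e\mid\pp}m(e)$, computed for $\wt$. By (N2) for $\wt$, there is an idempotent $\epsilon_0\in Q''$ having these local ranks. So $\epsilon_\pp=x_\pp\epsilon_0x_\pp^{-1}$ for some units $x_\pp\in Q''_\pp$.

Choose $x$ as in \eqref{E:Approx}. Then $\epsilon=x\epsilon_0x^{-1}$ lies in $H''$ and reduces to $\bar\epsilon$, so $\epsilon\in A''$. Both $\epsilon$ and $1-\epsilon$ are full. By the first paragraph and Theorem \ref{T:Main}, we have $\epsilon A''\epsilon\cong A$ and $(1-\epsilon)A''(1-\epsilon)\cong A'$. Hence $A$ and $A'$ are both Morita equivalent to $A''$.
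\end{proof}

\section{Complete nodal orders over a field}\label{S:Field}

In this section $\Bbbk=k$ is a field. As in \cite{BD}, a \emph{$k$-order} is a complete order $A$ with $\dim_kA/\rad(A)<\infty$. Accordingly, we consider residual data with $\dim_kE<\infty$, and $Z$ is a product of complete discrete valuation rings. Only condition (N1) remains.

\smallskip\noindent
\textbf{Normal form attached to a residual datum}. Let $\rr$ be a residual datum. Consider an orbit of $\sigma$ on the field factors of $E$, of length $r$. Let $L$ be one of these factors, let $\kappa=\sigma^r|_L$, and let $\delta$ be the component of $\beta_E$ on $L$. The powers of $\sigma$ identify the product of these factors with the $r$-cycle on $(L,\kappa,\delta)$.

Since $\kappa$ preserves $\delta$, it extends to an automorphism $\theta$ of the division algebra $D$ of class $\delta$. Consider the twisted power series ring
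$$
O=D\lb w;\theta\rb,\qquad wd=\theta(d)w\quad\text{for }d\in D.
$$
If $\kappa$ has order $h$, then $\theta^h=\Ad_u$ for some $u\in D^\ast$. We have $\theta(u)=cu$, where $c\in L^\ast$ has norm one over the fixed field $L^\kappa$. By Hilbert's Theorem 90, we may rescale $u$ so that $\theta(u)=u$. Then $t=u^{-1}w^h$ is central, and comparing coefficients gives $Z(O)=L^\kappa\lb t\rb$. So $O$ is the maximal order in a central division algebra over $L^\kappa(\!(t)\!)$ whose residue triple is $(L,\kappa,\delta)$.

Doing this for all orbits gives a nodal datum $(Z,\alpha,\rr)$. We denote the corresponding order by $A(\rr)$. Explicitly,
$$
A(\rr)=\Bigl(\prod_iH\bigl(D_i\lb w;\theta_i\rb,\vec m_i\bigr)\Bigr)\vee\Lambda .
$$

\begin{theorem}\label{T:Field}
Every residual datum $\rr$ over $k$ is the residual datum of a nodal $k$-order, namely $A(\rr)$. Moreover, the following statements hold.
\begin{enumerate}
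\item[(a)] If $E$ is separable over $k$, then every nodal $k$-order with residual datum $\rr$ is isomorphic to $A(\rr)$.
\item[(b)] Let $E$ be not separable over $k$, and put $p=\mathsf{char}(k)$. Then for each $n\in\NN$ prime to $p$ there is a nodal $k$-order $A_n$ with residual datum $\rr$ such that
$$
A_n/\rad(A_n)^n\cong A(\rr)/\rad(A(\rr))^n .
$$
No two of the orders $A_n$ are isomorphic, and none is isomorphic to $A(\rr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence was shown above.

(a) Let $A$ be a nodal $k$-order with $E$ separable, and let $O$ be the maximal order attached to a maximal ideal of $Z$. We first show that $O$ is a twisted power series ring; compare \cite[Section 5]{Kussin} for perfect $k$. The algebra $D=O/I$ is separable over $k$ and $O$ is complete. By the Wedderburn--Malcev theorem, the projection $O\to D$ has a $k$-algebra section. Since $D\otimes_kD^\circ$ is semi-simple, the map $I\to I/I^2$ has a $D$-bimodule section. A non-zero element $w$ of its image generates $I$ and satisfies $wD=Dw$. By completeness, $O=D\lb w;\theta\rb$, where $\theta$ extends $\kappa$.

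Now let $(\psi,\chi)$ be an isomorphism between the residual data of $A$ and $A'$. By Theorem \ref{T:Main}, it suffices to find an isomorphism $\phi\colon Z\to Z'$ which is compatible with $\psi$ and carries $\alpha$ to $\alpha'$. By (N1), the local factors of $Z$ correspond to the orbits of $\sigma$, so we can treat one orbit at a time.

Identify the orbit and its image under $\psi$ with $L^r$ and $(L')^r$ as in (N1). Then $\psi$ maps the first factor of $L^r$ onto some factor of $(L')^r$, by an isomorphism $\psi_0\colon L\to L'$. It carries $\delta$ to $\delta'$. It also carries $\kappa$ to $\kappa'$, because $\sigma^r$ acts by $\kappa$ on each factor. Extend $\psi_0$ to an isomorphism $g\colon D\to D'$. The automorphisms $g\theta g^{-1}$ and $\theta'$ agree on $L'$, so $g\theta g^{-1}=\Ad_v\circ\theta'$ for a unit $v$ of $D'$. Hence $g$ and $w\mapsto vw'$ define an isomorphism $O\to O'$.

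Let $\phi$ be its restriction to the centers. It carries $\alpha$ to $\alpha'$. For $z\in Z(O)$, the element $\psi(\bar z,\dots,\bar z)$ is $\sigma'$-invariant, so all its entries are equal. One of them is $\psi_0(\bar z)=\overline{\phi(z)}$. Thus $\phi$ is compatible with $\psi$.

\smallskip
(b) Choose an orbit for which $L$ is inseparable over $k$. Then so is $k'=L^\kappa$. Let $k_s$ be the separable closure of $k$ in $k'$. There is $x\in k'\setminus k_s$ with $a=x^p\in k_s$. As $a$ is not a $p$-th power in $k_s$, there is a derivation $\partial$ of $k_s$ with $\partial(a)=1$. The ring homomorphism
$$
k_s\longrightarrow k'[t]/(t^{n+1}),\qquad b\longmapsto b+\partial(b)t^n,
$$
lifts to a ring homomorphism $\iota_n\colon k_s\to k'\lb t\rb$, because every field is formally smooth over its prime field \cite[Theorem 26.9]{Matsumura}. Let $Z_n$ be the ring $k'\lb t\rb$, regarded as a $k$-algebra through $\iota_n$.

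The center of the hereditary cover of $A(\rr)$ has the factor $k'\lb t\rb$. Give this factor the $k$-algebra structure of $Z_n$, and leave the other factors unchanged. The structure map changes only by elements of $J^n$. In particular, its image still lies in $A(\rr)$. Let $A_n$ be the ring $A(\rr)$ with this new structure. It is a nodal $k$-order with the same residual datum and the same quotient modulo $J^n$.

To distinguish these orders, let $W$ be a discrete valuation ring containing $k$, with maximal ideal $\pp$. Let $W_s$ be the subfield of elements which are separably algebraic over $k$. Define $\mu(W)$ as the supremum of all $j$ with the following property: each element of $W_s$ which is a $p$-th power modulo $\pp$ is a $p$-th power modulo $\pp^j$. This is an invariant of the $k$-algebra $W$.

For a power series ring over a finite extension of $k$, with its usual structure, $W_s$ consists of constants. Hence $\mu(W)=\infty$. For $W=Z_n$, the field $W_s$ contains $\iota_n(k_s)$ and embeds into $k_s$ by reduction, so $W_s=\iota_n(k_s)$. From $\iota_n(b)\equiv b$ modulo $t^n$ we get $\mu(Z_n)\ge n$. On the other hand, $\iota_n(a)\equiv x^p+t^n$ modulo $t^{n+1}$, and this is not a $p$-th power because $p\nmid n$. So $\mu(Z_n)=n$.

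The minimum of $\mu$ over the local factors of $Z$ is therefore $n$ for $A_n$ and $\infty$ for $A(\rr)$.
\end{proof}

\begin{lemma}\label{L:Cube}
The residual datum of a nodal order $A$ is determined by $A/J^3$.
\end{lemma}

\begin{proof}
The algebra $A/J^3$ determines $\Lambda$, the $\Lambda$-bimodule $V=J/J^2$ and the multiplication $V\times V\to J^2/J^3$. Since $J$ is invertible, $vV=0$ implies $v=0$, and left multiplication identifies $\Gamma$ with $\End(V_\Gamma)$.

Consider the additive endomorphisms $f$ of $V$ for which there is an additive endomorphism $g$ of $J^2/J^3$ with $f(v)v'=g(vv')$ for all $v,v'\in V$. Left multiplications by elements of $\Gamma$ have this property. Conversely, for such an $f$ and $\gamma\in\Gamma$ we have
$$
f(v\gamma)v'=g(v\gamma v')=f(v)\gamma v'\qquad\text{for all }v'\in V.
$$
So $f$ is right $\Gamma$-linear. We have thus recovered $\Gamma$, its left action on $V$ and its subalgebra $\Lambda$. The right action is determined by $(v\gamma)v'=v(\gamma v')$, and it gives $\sigma$.
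\end{proof}

\begin{corollary}\label{C:Perfect}
The following conditions on a field $k$ are equivalent.
\begin{enumerate}
\item[(i)] $k$ is perfect.
\item[(ii)] Taking the residual datum gives a bijection between the isomorphism classes of nodal $k$-orders and those of residual data.
\item[(iii)] Nodal $k$-orders $A$ are determined up to isomorphism by $A/J^3$.
\item[(iv)] There is $n$ such that nodal $k$-orders $A$ are determined up to isomorphism by $A/J^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{T:Field}(a) shows that (i) implies (ii), and Lemma \ref{L:Cube} shows that (ii) implies (iii). Clearly (iii) implies (iv). If $k$ is imperfect, take for $E=C=S$ an inseparable extension of $k$, with $\sigma=\mathsf{id}$, $\beta=0$ and $\wt=1$. Then Theorem \ref{T:Field}(b) contradicts (iv).
\end{proof}

The exponent in (iii) is optimal. The nodal orders $k\lb x,y\rb/(xy)$ and $k\langle\!\langle x,y\rangle\!\rangle/(x^2,y^2)$ are not isomorphic, but they agree modulo $J^2$.

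\begin{example}\label{Ex:Alpha}
The proof of Theorem \ref{T:Field}(b) shows that $Z$ cannot be omitted from the datum. Neither can $\alpha$, even if $Z=k\lb t\rb$. Let $\mathsf{char}(k)=p$, $a\in k\setminus k^p$ and $p\nmid n$. The automorphism $\theta(w)=w(1+w^n)^{-1/n}$ of $k\lb w\rb$ has order $p$, because $\theta(w^{-n})=w^{-n}+1$. Put
$$
O_n=k\lb w\rb[y;\theta]/(y^p-a).
$$
This is an order in a cyclic algebra, and its center $k\lb w\rb^\theta$ is isomorphic to $k\lb t\rb$. Its radical is $J=wO_n=O_nw$, and $O_n/J=k(a^{1/p})$. So all the $O_n$ are maximal local orders with isomorphic centers and the same residual datum. From $yw-wy=(\theta(w)-w)y$ we see that $O_n/J^{n+1}$ is commutative while $O_n/J^{n+2}$ is not. Hence the $O_n$ are pairwise non-isomorphic.
\end{example}

\begin{remark}
As $k$-algebras, the rings $Z_n$ above are not power series rings over extensions of $k$. So \cite[Lemma 3.10 and Theorem 3.11(a)]{BD}, which are stated for any field, should be read with $k$ perfect. This does not affect the real classification.
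\end{remark}

\begin{summary}\label{S:Graphs}
Let $k$ be perfect, with absolute Galois group $G$. Replace $E$, $C$ and $S$ by their $G$-sets of $\bar k$-points $\Omega$, $\Omega_0$ and $\overline\Omega$. Then Corollary \ref{C:Perfect} says that nodal $k$-orders are classified by the isomorphism classes of the following data.
\begin{enumerate}
\item[(i)] Maps of finite continuous $G$-sets $\Omega\to\Omega_0\leftarrow\overline\Omega$, whose fibres over each point have sizes $(1,1)$, $(2,1)$ or $(1,2)$.
\item[(ii)] A permutation $\sigma$ of $\Omega$ commuting with $G$.
\item[(iii)] A Brauer class over the field of definition of each $G$-orbit in $\Omega_0$, such that the pull-back of these classes to $\Omega$ is $\sigma$-invariant.
\item[(iv)] A $G$-invariant function $\overline\Omega\to\NN$.
\end{enumerate}
By Theorem \ref{T:Morita}, Morita classes are classified by (i)--(iii). The data (i) and (ii) form a ribbon graph with an action of $G$. Its half-edges are the elements of $\Omega$, and its vertices are the cycles of $\sigma$. The three kinds of fibres are free legs, edges and forked legs, respectively. For $k=\bar k$ we recover the data of \cite{Voloshyn} and \cite[Section 3]{BDcurves}; compare also the ribbon graph orders of \cite{Gnedin}.
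\end{summary}

\begin{example} We consider three kinds of fields.
\begin{enumerate}
\item[(i)] Let $k=\RR$. The possible triples $(L,\kappa,\delta)$ are
$$
(\RR,\mathsf{id},0),\qquad(\CC,\mathsf{id},0),\qquad(\CC,z\mapsto\bar z,0),\qquad(\RR,\mathsf{id},[\HH]).
$$
They correspond to the four maximal local orders of \cite{BD}. The pairs with $E_c=C_c\times C_c$ are the diagonal embeddings, and those with $S_c=C_c\times C_c$ are the canonical ones. For $(E_c,S_c)=(\CC,\RR)$, the two values of $\beta_c$ give $\RR\subset\CC$ and $\HH\subset M_2(\CC)$. For $(E_c,S_c)=(\RR,\CC)$, they give $\CC\subset M_2(\RR)$ and $\CC\subset\HH$. The signs used in \cite[Section 6]{BD} record which of the two copies of $\CC$ in $\CC\times\CC$ is $C_c$.
\item[(ii)] Let $k=\FF_q$. All Brauer classes vanish, and an action of $G$ is given by one automorphism. So Morita classes of nodal $\FF_q$-orders correspond to ribbon graphs, with free and forked legs, equipped with an automorphism. The answer does not depend on $q$.
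\item[(iii)] Let $k=\QQ$, and let $B\subset M_2(\QQ(i))$ be a quaternion algebra over $\QQ$ split by $\QQ(i)$. The orders $B+tM_2(\QQ(i)\lb t\rb)$ are nodal and all have the same hereditary cover. They have $\beta=[B]$, so they form infinitely many Morita classes.
\end{enumerate}
\end{example}

\section{Nodal orders with perfect residue fields}\label{S:Mixed}

We return to an arbitrary ring $\Bbbk$. For complete orders with perfect residue fields, in equal or mixed characteristic, condition (N1) can be solved explicitly.

\begin{proposition}\label{P:Witt}
Let $Z$ be a finite product of complete discrete valuation rings with perfect residue fields, and fix a generator $\pi$ of $\rad(Z)$. Let $\rr$ be a residual datum such that $E$ is a finite extension of $\bar Z$. If $\bar Z\ne E^\sigma$, then no class $\alpha$ satisfies \textup{(N1)}. If $\bar Z=E^\sigma$, then the classes $\alpha$ satisfying \textup{(N1)} are in bijection with the classes $\gamma\in\Br(\bar Z)$ such that $\gamma_E=\beta_E$.
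\end{proposition}

\begin{proof}
We may assume that $Z$ is local. For $\gamma\in\Br(\bar Z)$, let $B$ be an Azumaya $Z$-algebra lifting $\gamma$. Let $L$ be a cyclic extension of $\bar Z$ of degree $h$, with a generator $\kappa$ of its Galois group. Let $\tilde L$ be the corresponding unramified extension of $Z$, and put
$$
H=B\otimes_Z\tilde L[w;\kappa]/(w^h-\pi).
$$
By Witt's theorem \cite[Chapter XII, \S3]{Serre}, every $\alpha\in\Br(K)$ is the class of $Q(H)$ for a unique $\gamma$ and a pair $(L,\kappa)$ which is unique up to isomorphism.

The ideal $wH=Hw$ is invertible, it has the simple quotient $(B/\pi B)\otimes_{\bar Z}L$, and $w^h=\pi$. So it is the radical of $H$, and $H$ is hereditary by \cite[Theorem 39.1]{Reiner}. By Lemma \ref{L:Local}, the residue triple of $\alpha$ is $(L,\kappa,\gamma_L)$.

Now $(E,\sigma)$ is a cycle on some cyclic extension $(L,\kappa)$ of $\bar Z$ if and only if $E^\sigma=\bar Z$. In that case, $(L,\kappa)$ is determined up to isomorphism. The rest of (N1) says that $\beta_E=\gamma_E$.
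\end{proof}

\begin{corollary}\label{C:padic}
Nodal orders which are finite free $\ZZ_p$-modules are classified, up to $\ZZ_p$-linear isomorphism, by the isomorphism classes of triples consisting of
\begin{enumerate}
\item[(i)] a residual datum over $\FF_p$ with $E$ finite, that is, a weighted ribbon graph with an automorphism as in Summary \ref{S:Graphs};
\item[(ii)] the ring of integers $Z$ of a finite product of finite extensions of $\QQ_p$;
\item[(iii)] an isomorphism $\bar Z\cong E^\sigma$.
\end{enumerate}
All such triples occur. Forgetting the weights gives the Morita classes.
\end{corollary}

\begin{proof}
Take $\Bbbk=\ZZ_p$. An order is finite and free over $\ZZ_p$ if and only if $Z$ is as in (ii). Conditions (N2) and (N3) are then automatic. Brauer groups of finite fields vanish, so by Proposition \ref{P:Witt} each triple admits exactly one class $\alpha$ satisfying (N1). By this uniqueness, isomorphisms of triples preserve $\alpha$. It remains to apply Theorems \ref{T:Main} and \ref{T:Morita}.
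\end{proof}

\begin{example}
The group ring of the cyclic group of order $p$ over $\ZZ_p$ is nodal. Its graph is a single edge with the trivial automorphism, and the two vertices carry the fields $\QQ_p$ and $\QQ_p(\zeta_p)$.
\end{example}

\end{document}
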